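\documentclass[reqno,12pt]{amsart}

\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{landau}{Landau's criterion}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vf}{\mathbf{f}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vK}{\mathbf{K}}
\newcommand{\vL}{\mathbf{L}}
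\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Delaygue's criterion for the integrality of mirror maps in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of Delaygue's necessary and sufficient condition for the integrality of the Taylor coefficients of the mirror maps attached to a factorial ratio in several variables. The proof uses no form of Dwork's theorem on formal congruences. We extend the factorial ratio to real arguments and form a module of power series from its translates. One congruence in this module and an induction on the degree then give the sufficiency, for all primes alike. We also prove the necessity, the criterion for mirror-type maps and the non-integrality in the unbalanced case.
\end{abstract}

\maketitle

\section{Introduction}

A mirror map is the compositional inverse of a change of variables
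$z_k\mapsto z_k\exp(G_k(\vz)/F(\vz))$, $1\leq k\leq d$, in which $F$ is a hypergeometric series and $G_k$ is obtained from $F$ by inserting harmonic numbers in its coefficients. Take for instance
$$
F(z_1,z_2)=\sum_{m,n\geq 0}\frac{(2m+n)!^2}{m!^4\,n!^2}z_1^mz_2^n,
$$
which generates the Ap\'ery numbers when $z_1=z_2$. Here $G_1$ and $G_2$ are obtained by multiplying the general term by $4H_{2m+n}-4H_m$ and by $2H_{2m+n}-2H_n$, where $H_N=\sum_{j=1}^N1/j$. The coefficients of $G_1$ have unbounded denominators, and yet those of $\exp(G_1/F)$ and $\exp(G_2/F)$ are integers.

Integrality of this kind was first noticed in mirror symmetry. Delaygue \cite{D13} determined exactly which integral factorial ratios have it. The purpose of this article is to give a much shorter proof of his result.

\subsection{Definition of mirror maps}

Let $\N=\{0,1,2,\dots\}$ and $d\geq1$. The $k$-th coordinate of $\vx\in\R^d$ is denoted by $\vx^{(k)}$, and the $k$-th unit vector by $\one_k$. Inequalities between vectors, and the operations $\lfloor\cdot\rfloor$ and $\lceil\cdot\rceil$, are understood coordinatewise. We put $\vz^{\vn}=\prod_kz_k^{\vn^{(k)}}$ and $\vz^p=(z_1^p,\dots,z_d^p)$. Degree always means total degree.

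We fix two sequences $e=(\ve_1,\dots,\ve_I)$ and $f=(\vf_1,\dots,\vf_J)$ of nonzero vectors of $\N^d$, with $\ve_i\neq\vf_j$ for all $i,j$. Their sums are denoted by $|e|$ and $|f|$. For every \emph{real} vector $\vx\geq\zero$, set
$$
\cQ(\vx):=\frac{\prod_{i}\lfloor\ve_i\cdot\vx\rfloor!}{\prod_{j}\lfloor\vf_j\cdot\vx\rfloor!}
$$
and, for $\vL\in\N^d$ and $1\leq k\leq d$,
\begin{equation}\label{eq:h}
h_{\vL}(\vx):=H_{\lfloor\vL\cdot\vx\rfloor},\qquad
h_k(\vx):=\sum_i\ve_i^{(k)}h_{\ve_i}(\vx)-\sum_j\vf_j^{(k)}h_{\vf_j}(\vx),
\end{equation}
with $H_0=0$. On $\N^d$, the function $\cQ$ is the usual factorial ratio. Consider the formal series
$$
F(\vz):=\sum_{\vn\in\N^d}\cQ(\vn)\vz^{\vn},\quad
G_k(\vz):=\sum_{\vn\in\N^d}\cQ(\vn)h_k(\vn)\vz^{\vn},\quad
G_{\vL}(\vz):=\sum_{\vn\in\N^d}\cQ(\vn)h_{\vL}(\vn)\vz^{\vn}.
$$
The \emph{canonical coordinates} and the \emph{mirror-type maps} are, respectively,
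$$
q_k:=z_k\exp(G_k/F)\qquad\text{and}\qquad q_{\vL}:=\exp(G_{\vL}/F).
$$
The \emph{mirror maps} are the components of the compositional inverse of $(q_1,\dots,q_d)$. A formal change of variables tangent to the identity has integer coefficients exactly when its inverse does, so we only discuss $q_k$ and $q_{\vL}$.

\subsection{Statement of the criterion}

\emph{Landau's function} is
$$
\Delta(\vx):=\sum_i\lfloor\ve_i\cdot\vx\rfloor-\sum_j\lfloor\vf_j\cdot\vx\rfloor.
$$
It is $\Z^d$-periodic when $|e|=|f|$. The following classical result \cite{La} is the only one that we quote without proof.

\begin{landau}
The number $\cQ(\vn)$ is an integer for every $\vn\in\N^d$ if and only if $\Delta\geq0$ on $[0,1]^d$.
\end{landau}

\emph{These two equivalent conditions are assumed throughout the article.} Let $\cD$ be the set of those $\vx\in[0,1)^d$ for which $\vc\cdot\vx\geq1$ for some term $\vc$ of $e$ or $f$. Let $\cE$ be the set of those nonzero $\vL\in\N^d$ for which $\vL\leq\vc$ for some term $\vc$ of $e$ or $f$. We prove the next three statements, which are Theorems 1, 2 and 3 of \cite{D13}.

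\begin{theo}[Delaygue]\label{th:1}
Suppose that $|e|=|f|$.
\begin{itemize}
\item[$(i)$] If $\Delta\geq1$ on $\cD$, then $q_k\in z_k\Z[[\vz]]$ for every $k$.
\item[$(ii)$] If $\Delta$ has a zero in $\cD$, then for some $k$ the relation $q_k\in z_k\Z_p[[\vz]]$ holds for only finitely many primes $p$.
\end{itemize}
\end{theo}

\begin{theo}[Delaygue]\label{th:2}
Suppose that $|e|=|f|$.
\begin{itemize}
\item[$(i)$] If $\Delta\geq1$ on $\cD$, then $q_{\vL}\in\Z[[\vz]]$ for every $\vL\in\cE$.
\item[$(ii)$] If $\Delta$ has a zero in $\cD$, then there is a $k$ such that $q_k$, and each $q_{\vL}$ with $\vL\in\cE$ and $\vL^{(k)}\geq1$, lies in $\Z_p[[\vz]]$ for only finitely many primes $p$.
\end{itemize}
\end{theo}

\begin{theo}[Delaygue]\label{th:3}
Suppose that $|e|^{(k)}>|f|^{(k)}$ for some $k$. Then $q_k$, and each $q_{\vL}$ with $\vL\in\cE$ and $\vL^{(k)}\geq1$, lies in $\Z_p[[\vz]]$ for only finitely many primes $p$.
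\end{theo}

\subsection{Comparison with previous proofs}

In one variable, more and more general cases were settled by Lian and Yau \cite{LY}, Zudilin \cite{Zu}, Krattenthaler and Rivoal \cite{KR10} and Delaygue \cite{D12}. Krattenthaler and Rivoal \cite{KR11} treated several variables when $f$ consists of unit vectors. These works, like \cite{D13} and the later memoir \cite{DRR}, follow Dwork's method of formal congruences \cite{Dw}. In \cite{D13}, the proof of assertions $(i)$ has three stages. Certain harmonic sums are rearranged into sums over boxes of side $p^s$. Dwork's theorem is then extended, by nested inductions, to allow a set of exceptional digit strings. Finally, the hypotheses of this extension are checked case by case. None of these stages is needed here.

Other methods are available in neighbouring situations. Beukers and Vlasenko \cite[Corollary 7.11]{BV3} use the Cartier operator to prove $p$-integrality, at suitable odd primes, for some symmetric one-parameter families. Vargas-Montoya \cite{VM} gives a criterion for one-variable operators with a Frobenius structure. Adolphson and Sperber translate Delaygue's condition into a condition on lattice points \cite{AS18}, and give an elementary proof for a class of systems in which $F=1$ \cite{AS24}. The recent preprint \cite{PM} studies the quotients $\cQ(\va+p\vn)/\cQ(\vn)$ as $p$-adic functions of $\vn$ for a special family, but it takes Theorem \ref{th:1}$(i)$ as an input. We know of no earlier proof of the general criterion that avoids formal congruences.

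Our argument rests on a module $\cM$ of power series which every Cartier operator maps into $\Z_pF+p\cM$ (Lemma \ref{lem:cartier}). Inclusions of this type are not new. The closest one is condition $(a)$ of \cite[Proposition 1]{D18}, which Delaygue uses for sums of factorial ratios weighted by $p$-adic functions, in order to bound valuations of Ap\'ery-like numbers. Another is at the basis of the Dwork crystals of Beukers and Vlasenko \cite{BV1,BV3}, and the idea of a contracting Frobenius goes back to Dwork. We add two things. The first is the use of the real translates $\cQ(\vx+\vn)$, which record the carries in base $p$ and make the inclusion almost immediate. The second is the congruence \eqref{eq:key}, which leads directly from the inclusion to the integrality of $q_{\vL}$.

The remaining ingredients are adapted from earlier work, and we reprove them. Lemma~\ref{lem:DD} is the lemma of Dieudonn\'e and Dwork, in the multivariate form of \cite{KR11}. Lemma~\ref{lem:scale}$(b)$ is a version of the standard congruence for Morita's gamma function, as is \cite[Lemma~7]{D13}. The count of carries in Lemma~\ref{lem:harm} is that of \cite[Lemma 10]{D13}. For the non-integrality statements, we test the same coefficients and use the same rational function as \cite[Sections 7 and 8]{D13}. The positivity lemma which is imported there from \cite{D12} is replaced by the identity of Lemma \ref{lem:int}.

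\subsection{Structure of the proofs}

Section \ref{sec:reform} removes the exponential from the problem. Section \ref{sec:tech} describes the effect of the substitution $\vx\mapsto p\vx$ on $\cQ$ and on the harmonic numbers. Section \ref{sec:i}, which contains the new argument, proves assertions $(i)$. Assertions $(ii)$ are proved in Section \ref{sec:ii}, and Theorem \ref{th:3} in Section \ref{sec:3}.

\section{A $p$-adic reformulation of the theorems}\label{sec:reform}

Let $p$ be a prime. A congruence modulo $p^s$ between elements of $\Q_p$ means that their difference lies in $p^s\Z_p$.

\begin{lemma}[Dieudonn\'e--Dwork]\label{lem:DD}
Let $\tau\in\Q_p[[\vz]]$ have no constant term. Then $\exp\tau\in\Z_p[[\vz]]$ if and only if $\tau(\vz)-\tau(\vz^p)/p\in\Z_p[[\vz]]$.
\end{lemma}

\begin{proof}
Put $q=\exp\tau$, and let $\mathfrak m$ be the ideal $(z_1,\dots,z_d)$ of $\Z_p[[\vz]]$. Since $p^n/n!\in p\Z_p$ for $n\geq1$, the maps $\exp$ and $\log$ are inverse bijections between $p\mathfrak m$ and $1+p\mathfrak m$. The second condition of the lemma therefore says that
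\begin{equation}\label{eq:DD}
q(\vz)^p=q(\vz^p)(1+pW)\quad\text{for some }W\in\mathfrak m.
\end{equation}
This holds if $q\in\Z_p[[\vz]]$, because then $q(\vz)^p\equiv q(\vz^p)$ modulo $p$. Conversely, assume \eqref{eq:DD} and let $N\geq1$. Suppose that the part $P$ of $q$ of degree $<N$ has coefficients in $\Z_p$, and let $P_N$ be the part of $q$ of degree $N$. By \eqref{eq:DD}, $pP_N$ is the part of degree $N$ of $P(\vz^p)(1+pW)-P(\vz)^p\in p\Z_p[[\vz]]$. So $P_N$ has coefficients in $\Z_p$, and we conclude by induction on $N$.
\end{proof}

From now on, $h$ stands for one of the functions $h_{\vL}$ or $h_k$, and $G$ for the corresponding series $G_{\vL}$ or $G_k$. We set
$$
\tau:=G/F\qquad\text{and}\qquad\varepsilon(\vz):=\tau(\vz)-\tau(\vz^p)/p.
$$
Thus $\exp(G/F)\in\Z_p[[\vz]]$ if and only if $\varepsilon\in\Z_p[[\vz]]$. We shall use this condition as it stands to prove integrality.

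To disprove integrality, we multiply $p\varepsilon$ by the unit $F(\vz)F(\vz^p)$ of $\Z_p[[\vz]]$, which gives $pF(\vz^p)G(\vz)-F(\vz)G(\vz^p)$. For $\va\in\{0,\dots,p-1\}^d$ and $\vK\in\N^d$, the coefficient of $\vz^{\va+p\vK}$ in this series is
\begin{equation}\label{eq:Phi}
\Phi_p(\va,\vK):=\sum_{\substack{\vm,\vn\in\N^d\\ \vm+\vn=\vK}}\cQ(\vm)\cQ(\va+p\vn)\bigl(ph(\va+p\vn)-h(\vm)\bigr).
\end{equation}
Hence $\exp(G/F)\in\Z_p[[\vz]]$ if and only if every $\Phi_p(\va,\vK)$ lies in $p\Z_p$.

\section{A scaling lemma}\label{sec:tech}

The lemma of this section is used in all three theorems. Let $\gamma(N)$ be the product of the integers in $[1,N]$ that are prime to $p$. For real $\vx\geq\zero$, put
$$
U(\vx):=\frac{\prod_i\gamma(\lfloor p\,\ve_i\cdot\vx\rfloor)}{\prod_j\gamma(\lfloor p\,\vf_j\cdot\vx\rfloor)}\in\Z_p^\times.
$$

\begin{lemma}\label{lem:scale}
Let $\vx\geq\zero$ be a real vector.
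\begin{itemize}
\item[$(a)$] We have $\cQ(p\vx)=p^{\Delta(\vx)}U(\vx)\cQ(\vx)$ and $v_p(\cQ(p\vx))=\sum_{\ell\geq0}\Delta(\vx/p^\ell)$.
\item[$(b)$] If $|e|=|f|$, then $U(\vx+p^s\vm)\equiv U(\vx)\pmod{p^{s+1}}$ for all $s\in\N$ and $\vm\in\N^d$.
\item[$(c)$] We have $ph(p\vx)\equiv h(\vx)\pmod p$.
\end{itemize}
\end{lemma}

\begin{proof}
For a real number $t\geq0$, the multiples of $p$ in $[1,pt]$ are the numbers $pj$ with $1\leq j\leq\lfloor t\rfloor$. Therefore
$$
\lfloor pt\rfloor!=p^{\lfloor t\rfloor}\lfloor t\rfloor!\,\gamma(\lfloor pt\rfloor)\qquad\text{and}\qquad pH_{\lfloor pt\rfloor}\equiv H_{\lfloor t\rfloor}\pmod p.
$$
This gives $(c)$ and the first formula of $(a)$. The second formula follows by iteration, because $\cQ(\vx/p^\ell)=1$ for large $\ell$.

Let $w=\gamma(p^{s+1})$. Any $p^{s+1}$ consecutive integers form a complete system of residues, so $\gamma(N+rp^{s+1})\equiv\gamma(N)w^r\pmod{p^{s+1}}$ for $N,r\in\N$. It follows that
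$$
U(\vx+p^s\vm)\equiv U(\vx)\,w^{(|e|-|f|)\cdot\vm}\pmod{p^{s+1}},
$$
which proves $(b)$.
\end{proof}

\section{Proof of assertions $(i)$ of Theorems \ref{th:1} and \ref{th:2}}\label{sec:i}

In this section, $|e|=|f|$ and $\Delta\geq1$ on $\cD$. By \eqref{eq:h}, the series $q_k/z_k$ is a product of integer powers of the $q_{\ve_i}$ and $q_{\vf_j}$, which have constant term $1$. So Theorem \ref{th:1}$(i)$ follows from Theorem \ref{th:2}$(i)$. We therefore fix a prime $p$ and a vector $\vL\in\cE$, we take $h=h_{\vL}$, and we have to show that $\varepsilon\in\Z_p[[\vz]]$. The letter $\va$ always denotes an element of $\{0,\dots,p-1\}^d$.

\subsection{A module of power series}

Call a function $\psi:\N^d\to\Z_p$ \emph{Lipschitz} if
$$
\psi(\vn+p^s\vm)\equiv\psi(\vn)\pmod{p^s}\qquad\text{for all }s\in\N\text{ and }\vm,\vn\in\N^d.
$$
Let $\cM$ be the $\Z_p$-module of finite sums of series of the form
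\begin{equation}\label{eq:gen}
\sum_{\vn\in\N^d}\psi(\vn)\cQ(\vx+\vn)\vz^{\vn},\qquad\vx\in[0,1)^d,\quad\psi\text{ Lipschitz}.
\end{equation}
It contains $F$. By periodicity, $\Delta\geq0$ on $\R^d$. Lemma \ref{lem:scale}$(a)$ then shows that all values of $\cQ$ lie in $\Z_p$, so that $\cM\subset\Z_p[[\vz]]$.

For a series $A=\sum_{\vn}\alpha(\vn)\vz^{\vn}$, the \emph{Cartier operators} are defined by $\Lambda_{\va}A:=\sum_{\vn}\alpha(\va+p\vn)\vz^{\vn}$. We need two properties of $\cM$, whose proofs are postponed to Section \ref{sec:lemmas}.

\begin{lemma}\label{lem:cartier}
For every $\va$, we have $\Lambda_{\va}\cM\subset\Z_pF+p\cM$.
\end{lemma}

\begin{lemma}\label{lem:harm}
If $\sum_{\vn}\alpha(\vn)\vz^{\vn}\in\cM$, then $\alpha(\va+p\vn)\bigl(ph(\va+p\vn)-h(\vn)\bigr)\in p\Z_p$ for all $\va$ and all $\vn\in\N^d$.
\end{lemma}

\subsection{Induction on the degree}

Define a $\Q_p$-linear operator $T$ on $\Q_p[[\vz]]$ by
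$$
TA:=\sum_{\vn}h(\vn)\alpha(\vn)\vz^{\vn}-\tau A\qquad\text{for }A=\sum_{\vn}\alpha(\vn)\vz^{\vn}.
$$
Then $TF=G-\tau F=0$. Moreover $TA$ has no constant term, because $h(\zero)=\tau(\zero)=0$.

Let $A\in\cM$. From the definitions of $T$, $\varepsilon$ and $\Lambda_{\va}$, we get
\begin{align*}
p\,(TA+\varepsilon A)&=\sum_{\va,\vn}ph(\va+p\vn)\,\alpha(\va+p\vn)\vz^{\va+p\vn}-\tau(\vz^p)A(\vz),\\
\sum_{\va}\vz^{\va}\,(T\Lambda_{\va}A)(\vz^p)&=\sum_{\va,\vn}h(\vn)\,\alpha(\va+p\vn)\vz^{\va+p\vn}-\tau(\vz^p)A(\vz).
\end{align*}
By Lemma \ref{lem:harm}, the right-hand sides differ by an element of $p\Z_p[[\vz]]$. By Lemma \ref{lem:cartier}, we can write $\Lambda_{\va}A=c_{\va}F+pB_{\va}$ with $c_{\va}\in\Z_p$ and $B_{\va}\in\cM$, and then $T\Lambda_{\va}A=p\,TB_{\va}$. Dividing by $p$, we obtain
\begin{equation}\label{eq:key}
TA+\varepsilon A\equiv\sum_{\va}\vz^{\va}\,(TB_{\va})(\vz^p)\pmod{\Z_p[[\vz]]}.
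\end{equation}

Say that a series is \emph{integral below $N$} if its coefficients of degree $<N$ lie in $\Z_p$. Suppose that $TA$ is integral below $N$ for every $A\in\cM$, as is the case for $N=1$. Then \eqref{eq:key} shows that $TA+\varepsilon A$ is integral below $pN$ for every $A\in\cM$. For $A=F$ this series is $\varepsilon F$, and $F$ is a unit of $\Z_p[[\vz]]$, so $\varepsilon$ is integral below $pN$. Since $\cM\subset\Z_p[[\vz]]$, it follows that $TA$ is integral below $pN$ for every $A\in\cM$.

By induction, $\varepsilon$ is integral below $p^s$ for every $s\geq1$. Hence $\varepsilon\in\Z_p[[\vz]]$, and $q_{\vL}\in\Z_p[[\vz]]$ by Lemma \ref{lem:DD}. As $p$ is arbitrary, assertions $(i)$ are proved, subject to the two lemmas.

\subsection{Proof of Lemmas \ref{lem:cartier} and \ref{lem:harm}}\label{sec:lemmas}

Both lemmas are additive, so it is enough to consider a series $A$ of the form \eqref{eq:gen}, with $\alpha(\vn)=\psi(\vn)\cQ(\vx+\vn)$. Fix $\va$ and put $\vy:=(\vx+\va)/p$. Then $\vy\in[0,1)^d$ and
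\begin{equation}\label{eq:alpha}
\alpha(\va+p\vn)=\psi(\va+p\vn)\,\cQ\bigl(p(\vy+\vn)\bigr).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:cartier}]
By \eqref{eq:alpha}, Lemma \ref{lem:scale}$(a)$ and the periodicity of $\Delta$,
$$
\Lambda_{\va}A=p^{\Delta(\vy)}\sum_{\vn}\varphi(\vn)\cQ(\vy+\vn)\vz^{\vn},\qquad\text{where }\varphi(\vn):=\psi(\va+p\vn)U(\vy+\vn).
$$
When $\vn$ is replaced by $\vn+p^s\vm$, both factors of $\varphi(\vn)$ are unchanged modulo $p^{s+1}$: the first because $\psi$ is Lipschitz, the second by Lemma \ref{lem:scale}$(b)$. So the function $(\varphi-\varphi(\zero))/p$ has values in $\Z_p$ (take $s=0$) and is Lipschitz. Consequently
$$
\Lambda_{\va}A\in\varphi(\zero)\,p^{\Delta(\vy)}\sum_{\vn}\cQ(\vy+\vn)\vz^{\vn}+p\cM.
$$
If $\vy\in\cD$, then $\Delta(\vy)\geq1$ and the first term lies in $p\cM$. If $\vy\notin\cD$, then $\lfloor\vc\cdot(\vy+\vn)\rfloor=\vc\cdot\vn$ for every term $\vc$ of $e$ or $f$. In that case $\Delta(\vy)=0$ and $\cQ(\vy+\vn)=\cQ(\vn)$, so the first term is $\varphi(\zero)F$.
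\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:harm}]
Put $\vu:=\vy+\vn$. By Lemma \ref{lem:scale}$(c)$,
$$
ph(\va+p\vn)-h(\vn)\equiv h(\vn+\va/p)-h(\vn)\pmod p.
$$
Since $\vn+\va/p\leq\vu$, the right-hand side is a sum, possibly empty, of terms $1/j$ in which $j$ is an integer with $\vL\cdot\vn<j\leq\vL\cdot\vu$. By \eqref{eq:alpha}, we have $\alpha(\va+p\vn)\in\cQ(p\vu)\Z_p\subset\Z_p$. It therefore suffices to show that $v_p(\cQ(p\vu))\geq v_p(j)+1$ for each such $j$.

Let $0\leq\ell\leq v_p(j)$ and $\vb:=\lfloor\vu/p^\ell\rfloor$. The integer vector $p^\ell\vb$ is at most $\vu$, hence at most $\lfloor\vu\rfloor=\vn$. This gives
$$
\vL\cdot\vb<j/p^\ell\leq\vL\cdot\vu/p^\ell.
$$
The first two of these numbers are integers, so $\vL\cdot(\vu/p^\ell-\vb)\geq1$. Since $\vL\in\cE$, the point $\vu/p^\ell-\vb$ of $[0,1)^d$ lies in $\cD$, and so $\Delta(\vu/p^\ell)\geq1$. Thus the sum $v_p(\cQ(p\vu))=\sum_{\ell\geq0}\Delta(\vu/p^\ell)$, whose terms are nonnegative integers, has at least $v_p(j)+1$ positive terms.
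\end{proof}

\begin{remark}
Applied to $F$ and reduced modulo $p$, Lemma \ref{lem:cartier} is the Lucas congruence $\cQ(\va+p\vn)\equiv\cQ(\va)\cQ(\vn)$ of \cite[Theorem 3]{D18}. The lemma says in addition that the error, divided by $p$, is again in $\cM$. This is why no congruence between series modulo higher powers of $p$ is needed.
\end{remark}

\section{Proof of assertions $(ii)$ of Theorems \ref{th:1} and \ref{th:2}}\label{sec:ii}

Here $|e|=|f|$, and $\vx_0\in\cD$ is a zero of $\Delta$. We first choose the index $k$. We then turn the congruences $\Phi_p(\va,\vK)\equiv0\pmod p$ into equalities by letting $p$ grow, and show that these equalities fail.

\subsection{Preliminaries}\label{sec:prelim}

The first lemma does not use the hypothesis $|e|=|f|$.

\begin{lemma}\label{lem:int}
For every real $\vx\geq\zero$, we have
$\displaystyle\sum_{k=1}^d\vx^{(k)}h_k(\vx)=\Delta(\vx)+\int_0^1\Delta(t\vx)\frac{dt}{t^2}$.
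\end{lemma}

\begin{proof}
For a real number $c\geq0$,
$$
\int_0^1\lfloor ct\rfloor\frac{dt}{t^2}=\sum_{1\leq j\leq c}\int_{j/c}^1\frac{dt}{t^2}=cH_{\lfloor c\rfloor}-\lfloor c\rfloor.
$$
Add these identities for $c=\ve_i\cdot\vx$, and subtract them for $c=\vf_j\cdot\vx$.
\end{proof}

For small $\eta>0$, the cube $\vx_0+(0,\eta)^d$ is contained in $[0,1)^d$, and on it all the functions $\lfloor\ve_i\cdot\vx\rfloor$ and $\lfloor\vf_j\cdot\vx\rfloor$ keep their values at $\vx_0$. Since $\ve_i\neq\vf_j$, we can fix a point $\vx$ of this cube such that $\ve_i\cdot\vx\neq\vf_j\cdot\vx$ for all $i,j$. Then $\Delta(\vx)=0$.

Let $M$ be the largest of the numbers $\ve_i\cdot\vx$ and $\vf_j\cdot\vx$. We have $M>1$ because $\vx_0\in\cD$. For $t$ slightly larger than $1/M$, the floors in $\Delta(t\vx)$ equal $1$ for the vectors which attain $M$, and $0$ for the others. The vectors which attain $M$ all belong to the same one of the two sequences, so $\Delta(t\vx)\neq0$ for these $t$. As $\Delta\geq0$, the integral in Lemma \ref{lem:int} is positive. We can therefore fix $k$ such that
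\begin{equation}\label{eq:k}
h_k(\vx)\neq0.
\end{equation}

\begin{lemma}\label{lem:limit}
If $\exp(G/F)\in\Z_p[[\vz]]$ for infinitely many primes $p$, then for every $\vK\in\N^d$,
$$
S(\vK):=\sum_{\substack{\vm,\vn\in\N^d\\ \vm+\vn=\vK}}\cQ(\vm)\cQ(\vx+\vn)\bigl(h(\vx+\vn)-h(\vm)\bigr)=0.
$$
\end{lemma}

\begin{proof}
Fix $\vK$, and put $\va:=\lceil p\vx\rceil$ and $\vy:=\va/p$. Then $\vy\geq\vx$, and $\vy\to\vx$ as $p\to\infty$. The floor function is right-continuous. So, for large $p$, we have $\va\in\{0,\dots,p-1\}^d$ and
$$
\Delta(\vy+\vn)=0,\qquad\cQ(\vy+\vn)=\cQ(\vx+\vn),\qquad h(\vy+\vn)=h(\vx+\vn)
$$
for all $\vn\in\N^d$ with $\vn\leq\vK$. For large $p$, the finitely many values of $\cQ$ and $h$ which occur in $S(\vK)$ also lie in $\Z_p$. Lemma \ref{lem:scale} now gives
$$
\cQ(\va+p\vn)\equiv U(\vy)\cQ(\vx+\vn)\quad\text{and}\quad ph(\va+p\vn)\equiv h(\vx+\vn)\pmod p,
$$
so that $\Phi_p(\va,\vK)\equiv U(\vy)S(\vK)\pmod p$ by \eqref{eq:Phi}. Since $U(\vy)$ is a unit, the rational number $S(\vK)$ lies in $p\Z_p$ for infinitely many $p$. It does not depend on $p$, so it is zero.
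\end{proof}

\subsection{Proof of assertion $(ii)$ of Theorem \ref{th:1}}

Take $h=h_k$. Then $S(\zero)=\cQ(\vx)h_k(\vx)$, which is nonzero by \eqref{eq:k}. By Lemma \ref{lem:limit}, $q_k/z_k$ lies in $\Z_p[[\vz]]$ for only finitely many $p$. \qed

\subsection{Proof of assertion $(ii)$ of Theorem \ref{th:2}}

We keep the same $k$, so that only the series $q_{\vL}$ remain to be treated. Take $h=h_{\vL}$ with $\lambda:=\vL^{(k)}\geq1$, and suppose that $q_{\vL}\in\Z_p[[\vz]]$ for infinitely many $p$. Lemma \ref{lem:limit} with $\vK=\zero$ gives $h(\vx)=0$. Thus $\lfloor\vL\cdot\vx\rfloor=0$, and $h(\vx+\vn)=h(\vn)$ for all $\vn\in\N^d$.

For $n\in\N$, the definition of $\cQ$ gives $\cQ(\vx+n\one_k)=\cQ(\vx)\cQ(n\one_k)R(n)$, where
$$
R(X):=\frac{\prod_i\prod_{\ell=1}^{\lfloor\ve_i\cdot\vx\rfloor}\bigl(1+\ve_i^{(k)}X/\ell\bigr)}{\prod_j\prod_{\ell=1}^{\lfloor\vf_j\cdot\vx\rfloor}\bigl(1+\vf_j^{(k)}X/\ell\bigr)}.
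$$
We have $R(0)=1$ and $R'(0)=h_k(\vx)\neq0$. So the rational function $R$ is not constant, and there is a least integer $r\geq1$ with $R(r)\neq1$. Now
$$
S(r\one_k)=\cQ(\vx)\sum_{m+n=r}\cQ(m\one_k)\cQ(n\one_k)R(n)\,(H_{\lambda n}-H_{\lambda m}).
$$
Without the factor $R(n)$, the summand would be antisymmetric in $m$ and $n$, and the sum would vanish. We may therefore replace $R(n)$ by $R(n)-1$. Only the term $n=r$ survives, and
$$
S(r\one_k)=\cQ(\vx)\cQ(r\one_k)\bigl(R(r)-1\bigr)H_{\lambda r}\neq0.
$$
This contradicts Lemma \ref{lem:limit}. \qed

\section{Proof of Theorem \ref{th:3}}\label{sec:3}

The hypothesis is now $\Delta(\one_k)=|e|^{(k)}-|f|^{(k)}\geq1$. Let $h$ be either $h_k$, or $h_{\vL}$ with $\vL^{(k)}\geq1$. In both cases $h(\one_k)>0$. This is clear for $h_{\vL}$, and for $h_k$ it follows from Lemma \ref{lem:int} at the point $\one_k$, since $\Delta\geq0$ on $[0,1]^d$.

For all but finitely many primes $p$, the rational numbers $\cQ(\one_k)$ and $h(\one_k)$ are therefore units of $\Z_p$. For such $p$, parts $(a)$ and $(c)$ of Lemma \ref{lem:scale} give $\cQ(p\one_k)\in p\Z_p$ and $ph(p\one_k)\in\Z_p$. Hence
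$$
\Phi_p(\zero,\one_k)=\cQ(p\one_k)\,ph(p\one_k)-\cQ(\one_k)h(\one_k)\notin p\Z_p,
$$
and $\exp(G/F)\notin\Z_p[[\vz]]$ by Section \ref{sec:reform}. \qed

\end{document}
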